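\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rank}{\operatorname{rank}}

\title{Torelli groups of surfaces with many boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

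\begin{document}

\begin{abstract}
Hain proved that the rational image of the Johnson homomorphism of a surface with one boundary component is generated in degree one. We show that this fails in every genus $g\geq 3$ for the subsurface Torelli group of a surface with sufficiently many boundary components, and that the defect grows factorially. The lower central series and the Johnson filtration of these groups therefore differ rationally. The failure is unstable: generation in degree one holds in degrees at most $(g-2)/4$, however many boundary components there are. The proof compares the growth of the Bernoulli numbers with a bound from the representation theory of general linear groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_m$ be a compact oriented surface of genus $g$ with $m+1$ boundary components, and let $\Mod(S_m)$ be its mapping class group relative to the boundary. The \emph{Torelli group} $\cI(S_m)$ consists of the mapping classes acting trivially on $H_1(S_m,P;\bZ)$, where $P$ contains one point of each boundary component. This is the group obtained by restricting the Torelli group of a larger surface to a subsurface with connected complement. It was studied by van den Berg \cite{vdB}, Putman \cite{Put1,Put2} and Church \cite{Church}.

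The group $\cI(S_m)$ has two natural filtrations, the lower central series $\Gamma_k$ and the Johnson filtration $J_k\supset\Gamma_k$, recalled in Section \ref{sec:johnson}. Write
\[
\fg(S_m)=\bigoplus_{k\geq1}(J_k/J_{k+1})\otimes\bQ
\]
for the rational Johnson image, and $\fm(S_m)\subset \fg(S_m)$ for the Lie subalgebra generated in degree one. Equivalently, $\fm(S_m)$ is the image of the comparison map
\[
c:\gr^\Gamma\cI(S_m)\otimes\bQ\longrightarrow\fg(S_m).
\]

For $m=0$ and $g\geq3$, Hain \cite{Hain} used mixed Hodge theory to show that $\fm=\fg$ in all degrees. Our main result is that this does not extend to subsurfaces.

\begin{MainThm}\label{thmA}
Let $g\geq3$, let $r\geq 10^4g^2$ be even, and let $m\geq r+1$. Then
\[
\sum_{k=1}^{2r}\dim\big(\fg_k(S_m)/\fm_k(S_m)\big)\ \geq\ \Big(\frac{r}{10^4g^2}\Big)^{r}.
\]
In particular $\fg(S_m)$ is not generated in degree one, and for some $k\leq 2r$ the subgroup $\Gamma_kJ_{k+1}$ has infinite index in $J_k$.
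\end{MainThm}

It follows that $c$ also has a factorially large kernel, made of classes which vanish when the extra boundary components are capped off (Corollary \ref{cor:kernel}). The second result shows that no computation in a stable range of degrees can detect the cokernel.

\begin{MainThm}\label{thmB}
If $g\geq4k+2$, then $\fg_k(S_m)=\fm_k(S_m)$ for every $m\geq0$.
\end{MainThm}

Ebert and Randal-Williams \cite{ERW} computed the invariant part of the stable rational cohomology of Torelli spaces in high dimensions, and asked what happens for surfaces. In a stable range, that question has been answered by Kupers--Randal-Williams \cite{KRW1} and Gaifullin \cite{Gai}. In a stable range the kernel of $c$ is also known for $m=0$, by \cite{KRW2} and the work of Naef--Willwacher \cite{NW}. Theorems \ref{thmA} and \ref{thmB} concern the limits of such stable descriptions.

Comparing $\Gamma_k$ with $J_k$ is an instance of the Andreadakis problem, surveyed by Kuno \cite{Kuno}. The two filtrations agree for pure braid groups, by work of Darn\'e. They differ rationally for the IA-automorphism group of the free group of rank three, by Bartholdi \cite{Bar}, and for the McCool groups, by Darn\'e--Enomoto--Satoh. Precise references for these are given in \cite[\S2]{Kuno}.

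\begin{remark}
We state plainly what is not proved. Theorem \ref{thmA} needs many boundary components, and gives nothing new when $m=0$. It does not bear on the main question left open by \cite{Gai}, which is whether the $k$th homology of the Torelli group is finitely generated throughout the range $k\leq 2g-4$. We also do not locate the first degree of failure, which for large $m$ lies between about $g/4$ and $2\cdot10^4g^2$. The proof counts dimensions and does not exhibit an element of $\fg\setminus\fm$.
\end{remark}

\subsection{Overview of the proof}

Write $H_1(S_m;\bQ)=H\oplus R$, where $H$ is symplectic of dimension $2g$ and $R\cong\bQ^m$ is spanned by boundary classes. Mapping classes can do no more than permute the boundary components. The Lie algebra $\fm(S_m)$, on the other hand, is generated by $\Lambda^3(H\oplus R)$, so it is a polynomial functor of the vector space $R$. Hence $\fg=\fm$ would force a hidden $\GL(R)$-symmetry on the Torelli group's graded Lie algebra.

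We test for this symmetry with a second filtration, in which $H$ has weight one and $R$ has weight two. Its graded ranks can be computed exactly by adding one boundary component at a time, and they are polynomials in $m$. Since they involve the power sums $\sum_{j<m}j^i$, their linear coefficients involve Bernoulli numbers, which grow factorially.

In the dimension of a polynomial functor, only hook partitions contribute to the coefficient of $m$. That coefficient therefore grows at most exponentially, and the two growth rates are incompatible.

The second filtration is not new. It is the weight filtration on surface braid groups, as in Nakamura--Takao--Ueno \cite{NTU}, and is related to Hain's relative weight filtrations \cite{HainRel}. Garoufalidis and Getzler \cite{GG} have previously compared a stable character formula for the Torelli Lie algebra with what happens in a fixed genus.

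\subsection{Structure of the paper}

Section \ref{sec:johnson} recalls the Johnson homomorphism. Section \ref{sec:weight} computes the ranks of the weight filtration and compares them with $\fm$. Section \ref{sec:final} proves Theorem \ref{thmA}. Section \ref{sec:inv} proves Theorem \ref{thmB} by an averaging argument. Throughout, $g\geq3$ is fixed.

\section{The Johnson homomorphism}\label{sec:johnson}

\subsection{Coordinates on the mapping class group}

Regard $S_m$ as the boundary connected sum of $S_0$ with a disc $D_m$ having $m$ holes. Choose a basepoint on the outer boundary, in the interval along which the two pieces are glued. Choose disjoint arcs $c_1,\dots,c_m$ in $D_m$ from the basepoint to the holes.

The group $F=\pi_1(S_m)$ is free on a basis $x_1,\dots,x_{2g}$ of $\pi_1(S_0)$ together with loops $u_1,\dots,u_m$, where $u_j$ follows $c_j$ and encircles the $j$th hole. For $\phi\in\Mod(S_m)$ define $w_j(\phi)\in F$ by $\phi(c_j)=w_j(\phi)c_j$. Then
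\begin{equation}\label{eq:cocycle}
\phi(u_j)=w_j(\phi)\,u_j\,w_j(\phi)^{-1},\qquad w_j(\phi\psi)=\phi(w_j(\psi))\,w_j(\phi).
\end{equation}
For $k\geq1$ set
\[
J_k=\{\phi \mid \phi(x_i)x_i^{-1}\in\Gamma_{k+1}F\text{ and }w_j(\phi)\in\Gamma_{k+1}F\text{ for all }i,j\}.
\]
Thus $J_1=\cI(S_m)$.

Attach to $D_m$ one band for each hole, joining that hole to the outer boundary. The result $\widehat S\supset S_m$ has genus $g+m$ and one boundary component. Its fundamental group is $F*\langle v_1,\dots,v_m\rangle$, where $v_j$ follows $c_j$, crosses the $j$th band and returns along the outer boundary. Extending $\phi$ by the identity gives $\phi(v_j)=w_j(\phi)v_j$. Since $F$ is a free factor, $J_k$ is the restriction of the usual Johnson filtration of $\widehat S$.

We write $\widehat H=H_1(\widehat S;\bQ)$ and $V=H\oplus R\subset\widehat H$. Here $H$ is spanned by the $x_i$ and $R$ by the $u_j$.

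\subsection{The Johnson image}

Let $E$ be a rational vector space with a skew form, possibly degenerate, and let $L(E)$ be the free Lie algebra on $E$. Put
\[
\fh_k(E)=E\otimes L_{k+1}(E)\subset E^{\otimes(k+2)}.
\]
An element $y\otimes\lambda$ determines the derivation $D_{y\otimes\lambda}$ of $L(E)$ sending $z\in E$ to $(y\cdot z)\lambda$. The formula
\[
[y\otimes\lambda,\,y'\otimes\lambda']=y'\otimes D_{y\otimes\lambda}(\lambda')-y\otimes D_{y'\otimes\lambda'}(\lambda)
\]
makes $\fh(E)=\bigoplus_{k\geq1}\fh_k(E)$ a graded Lie algebra, functorially for linear maps preserving the form.

Embed $\Lambda^3E$ in $\fh_1(E)$ by $a\wedge b\wedge c\mapsto a\otimes[b,c]+b\otimes[c,a]+c\otimes[a,b]$. Let $\fm(E)$ be the Lie subalgebra that it generates. We use the following published results.

\begin{theorem}\label{thm:known}
Let $\Sigma$ have genus at least $3$ and one boundary component, and let $E=H_1(\Sigma;\bQ)$.
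\begin{enumerate}
\item[(i)] (Johnson \cite{John}, Morita \cite{Mor}.) The Johnson homomorphisms $\tau_k:J_k\to\fh_k(E)$ have kernel $J_{k+1}$ and define an embedding of graded Lie algebras $\fg(\Sigma)\to\fh(E)$. In degree one its image is $\Lambda^3E$.
\item[(ii)] (Hain \cite{Hain}; see also \cite[\S7]{HainSurvey}.) The image of this embedding is $\fm(E)$.
\end{enumerate}
\end{theorem}

Apply (i) to $\widehat S$. For $\phi\in J_k\subset\Mod(S_m)$ we obtain
\begin{equation}\label{eq:tau}
\tau_k(\phi)=\sum_i x_i^{\#}\otimes\{\phi(x_i)x_i^{-1}\}+\sum_j\pm u_j\otimes\{w_j(\phi)\}\ \in\ \fh_k(V).
\end{equation}
Here $x_i^{\#}\in H$ is the basis dual to the $x_i$, and braces denote classes in $L_{k+1}(V)$. The $u_j$ contribute no further term, since $\phi(u_j)u_j^{-1}\in\Gamma_{k+2}F$.

We identify $\fg(S_m)$ with its image in $\fh(V)$. Then $\fg_1(S_m)\subset\Lambda^3\widehat H\cap V^{\otimes3}=\Lambda^3V$. Lemma \ref{lem:lifts} below shows that equality holds, so $\fm(S_m)=\fm(V)$.

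Capping the last hole gives a homomorphism $\Mod(S_m)\to\Mod(S_{m-1})$, which sets $u_m=1$ in the coordinates above. It has a section, given by extending mapping classes by the identity. Both maps preserve the Johnson filtration, so the pair $\fm(S_{m-1})\subset\fg(S_{m-1})$ is a retract of the pair $\fm(S_m)\subset\fg(S_m)$. Consequently
\begin{equation}\label{eq:eps}
\varepsilon_n(m):=\sum_{k=1}^n\dim\big(\fg_k(S_m)/\fm_k(S_m)\big)
\end{equation}
is non-decreasing in both $n$ and $m$.

\section{The weight filtration}\label{sec:weight}

Give a tensor with $\alpha$ factors from $H$ and $\beta$ factors from $R$ the \emph{weight} $\alpha+2\beta-2$. A bracket in $\fh(V)$ contracts two factors from $H$, so weights add under brackets. Thus $\fm(V)$ is graded by weight as well as by degree, and the weight of a homogeneous element is at least its degree.

We introduce two pieces of notation.
\begin{itemize}
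\item $a_n(m)$ is the dimension of the weight $n$ part of $\fm(H\oplus\bQ^m)$.
\item $\ell_n(j)$ is the dimension of the weight $n$ part of the free Lie algebra on $2g$ generators of weight one and $j$ generators of weight two.
\end{itemize}

The aim of this section is the following comparison.

\begin{proposition}\label{prop:compare}
For $n\geq3$ and $m\geq0$,
\[
\Big|\,a_n(0)+\sum_{j=0}^{m-1}\ell_n(j)-a_n(m)\Big|\leq\varepsilon_n(m).
\]
\end{proposition}

\subsection{Definition of the filtration}

Consider the Magnus expansion $x_i\mapsto1+X_i$, $u_j\mapsto1+U_j$, and give $X_i$ weight one and $U_j$ weight two. Let $F_{(n)}$ be the subgroup of those $\gamma\in F$ for which the expansion of $\gamma-1$ has only terms of weight at least $n$. Then $[F_{(n)},F_{(l)}]\subset F_{(n+l)}$. The associated graded is the free Lie ring on the weighted generators \cite{Laz,Lab}. Comparing the weight of a monomial with its length gives
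\begin{equation}\label{eq:incl}
F_{(2n-1)}\subset\Gamma_nF\subset F_{(n)}.
\end{equation}

For $n\geq1$ put
\[
M_n=\{\phi\in\Mod(S_m)\mid\phi(x_i)x_i^{-1}\in F_{(n+1)}\text{ and }w_j(\phi)\in F_{(n)}\text{ for all }i,j\}.
\]

\begin{lemma}\label{lem:Nseries}
The $M_n$ are subgroups, with the following properties.
\begin{enumerate}
\item[(i)] $[M_n,M_l]\subset M_{n+l}$.
\item[(ii)] $J_k\subset M_k$, and $M_3\subset J_1$.
\item[(iii)] If $\phi\in M_n\cap J_k$, then $\tau_k(\phi)$ has only components of weight at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi\in M_n$, then $\phi(u_j)u_j^{-1}\in F_{(n+2)}$ by \eqref{eq:cocycle}. So $\phi-1$ raises weights in the Magnus algebra by at least $n$, and
\[
\phi(\gamma)\gamma^{-1}\in F_{(l+n)}\qquad\text{for all }\gamma\in F_{(l)}.
\]
Together with \eqref{eq:cocycle}, this shows that $M_n$ is a subgroup.

Let $\phi\in M_n$, $\psi\in M_l$ and $\chi=\phi\psi\phi^{-1}\psi^{-1}$. Then $\chi-1$ raises weights by at least $n+l$. Modulo $F_{(n+l)}$, equation \eqref{eq:cocycle} gives
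\[
w_j(\phi\psi)\equiv w_j(\psi)w_j(\phi)\equiv w_j(\phi)w_j(\psi)\equiv w_j(\psi\phi).
\]
It also gives $w_j(\phi\psi)=w_j(\chi\psi\phi)\equiv w_j(\psi\phi)w_j(\chi)$. Hence $w_j(\chi)\in F_{(n+l)}$, which proves (i).

Part (ii) follows from \eqref{eq:incl}. For (iii), the class in $L_{k+1}(V)$ of an element of $\Gamma_{k+1}F$ is the length $k+1$ part of its Magnus expansion. So both sums in \eqref{eq:tau} have weight at least $n$.
\end{proof}

\subsection{Pushing a hole}

Fix $j$. Let $K_j$ be the kernel of the homomorphism capping the $j$th hole, and let $F'$ be the quotient of $F$ obtained by setting $u_j=1$. We use the Birman exact sequence, in its version for pushing a disc \cite[Chapter 4]{FM}. It says that $\phi\mapsto w_j(\phi)^{-1}$ defines a surjective homomorphism
\[
\rho:K_j\longrightarrow F'
\]
whose kernel is generated by the twist $T_j$ about the $j$th hole. This twist is central, and $w_j(T_j)=u_j^{\pm1}$. In particular $T_j\in M_2$, and no non-trivial power of $T_j$ lies in $M_3$.

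Choose a section $s:F'\to K_j$ by choosing lifts of the free generators. We may take $s(u_i)$ to be supported in $D_m$.

\begin{lemma}\label{lem:push}
For every $n\geq1$ we have $s(F'_{(n)})\subset M_n$. For $n\geq3$ we have $K_j\cap M_n=s(F'_{(n)})$.
\end{lemma}

\begin{proof}
For $\phi\in K_j$, the element $\phi(x_i)x_i^{-1}$ lies in the normal closure of $u_j$, and hence in $F_{(2)}$. So $K_j\subset M_1$. A mapping class supported in $D_m$ fixes the $x_i$, and its coordinates $w_1,\dots,w_m$ are words in $u_1,\dots,u_m$. So $s(u_i)\in M_2$.

By the description of the associated graded and \eqref{eq:incl}, the group $F'_{(n)}$ is generated by $\Gamma_nF'$ together with iterated commutators of generators of total weight at least $n$. Lemma \ref{lem:Nseries}(i) now gives the first claim.

For the second, suppose that $s(\gamma)T_j^e\in M_n$ with $n\geq3$. Applying $\rho$ shows that $\gamma\in F'_{(n)}$. Then $T_j^e\in M_n$, so $e=0$.
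\end{proof}

\begin{corollary}\label{cor:ranks}
Let $q_n(m)$ be the rank of the abelian group $M_n/M_{n+1}$ for $S_m$. For $n\geq3$,
\[
q_n(m)=q_n(0)+\sum_{j=0}^{m-1}\ell_n(j).
\]
\end{corollary}

\begin{proof}
Capping the last hole and its section both preserve the weight filtration. So $M_n/M_{n+1}$ is the direct sum of the corresponding group for $S_{m-1}$ and $(K_m\cap M_n)/(K_m\cap M_{n+1})$. By Lemma \ref{lem:push} the latter is $F'_{(n)}/F'_{(n+1)}$, which has rank $\ell_n(m-1)$.
\end{proof}

\begin{lemma}\label{lem:lifts}
The weight $n$ part of $\Lambda^3V$ is spanned by the elements $\tau_1(\phi)$ which lie in it and have $\phi\in M_n\cap J_1$.
\end{lemma}

\begin{proof}
The weight one part is $\Lambda^3H$. It is spanned by the image of $\cI(S_0)\subset M_1\cap J_1$, by Theorem \ref{thm:known}(i).

The other parts are spanned by elements $u_j\wedge y\wedge z$, where $y$ and $z$ are distinct generators of $F'$. Such an element has weight $n=\wt(y)+\wt(z)$, where $\wt(x_i)=1$ and $\wt(u_i)=2$. Put $\phi_0=s([y,z])$, which lies in $M_n$.

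If $n\geq3$, then $\phi_0\in J_1$ by Lemma \ref{lem:Nseries}(ii), and we take $\phi=\phi_0$.

If $n=2$, then $\phi_0\in M_2$ acts trivially on the homology classes of the $x_i$. We must examine its effect on the $v_i$. Every element of $K_j$ acts on $\widehat H$ as $1+A$, where $A$ kills $R$, sends $v_j$ into $V$, and sends every other generator into $\bZ u_j$. A product of two such operators $A$ kills every generator except $v_j$, which it sends into $\bZ u_j$. A product of three is zero. So the commutator $\phi_0$ changes only $v_j$, and changes it by a multiple of $u_j$. For a suitable $e$, the element $\phi=\phi_0T_j^e$ therefore lies in $M_2\cap J_1$.

In either case $\phi\in K_j$, so $\tau_1(\phi)\in\Lambda^3V$ vanishes on setting $u_j=0$. Hence $\tau_1(\phi)=u_j\wedge\theta$ with $\theta$ not involving $u_j$. By \eqref{eq:tau}, $\theta$ is determined by $w_j(\phi)$ modulo $u_j$, which is $[y,z]^{-1}$. So $\theta=\pm y\wedge z$.
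\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}

Let $A_k^n\subset\fg_k(S_m)$ be the span of $\tau_k(M_n\cap J_k)$. Let $\fm_k^{\geq n}$ be the part of $\fm_k(V)$ of weight at least $n$.

Taking iterated commutators of the mapping classes in Lemma \ref{lem:lifts} shows that $\fm_k^{\geq n}\subset A_k^n$. By Lemma \ref{lem:Nseries}(iii) it follows that $A_k^n\cap\fm_k(V)=\fm_k^{\geq n}$. Hence
\begin{equation}\label{eq:A}
0\leq\dim A_k^n-\dim\fm_k^{\geq n}\leq\dim\big(\fg_k(S_m)/\fm_k(S_m)\big).
\end{equation}

Now let $n\geq3$, and filter $M_n/M_{n+1}$ by the images of the groups $M_n\cap J_k$. This filtration is exhaustive because $M_n\subset J_1$. It reaches zero because $J_{n+1}\subset M_{n+1}$. Its $k$th quotient is
\[
\frac{M_n\cap J_k}{(M_n\cap J_{k+1})(M_{n+1}\cap J_k)}\cong\frac{\tau_k(M_n\cap J_k)}{\tau_k(M_{n+1}\cap J_k)}.
\]
Therefore
\[
q_n(m)=\sum_{k=1}^n\big(\dim A_k^n-\dim A_k^{n+1}\big).
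\]
Since weight is at least degree, we also have
\[
a_n(m)=\sum_{k=1}^n\big(\dim\fm_k^{\geq n}-\dim\fm_k^{\geq n+1}\big).
\]
Applying \eqref{eq:A} for $n$ and for $n+1$ gives $|q_n(m)-a_n(m)|\leq\varepsilon_n(m)$.

When $m=0$, the weight filtration is the Johnson filtration, so $q_n(0)=a_n(0)$ by Theorem \ref{thm:known}(ii). Corollary \ref{cor:ranks} completes the proof. \qed

\section{The final counting argument}\label{sec:final}

We compare the linear coefficients of the polynomials in Proposition \ref{prop:compare}.

\subsection{Polynomial functors}

\begin{lemma}\label{lem:hooks}
The function $a_n(m)$ is a polynomial in $m$ of degree at most $n/2+1$, and
\[
|a_n'(0)|\leq(2g+1)^{n+2}.
\]
\end{lemma}

\begin{proof}
Every linear map $R\to R'$ extends by the identity of $H$ to a map preserving the forms. So for $\alpha+2\beta=n+2$, the part of $\fm(H\oplus R)$ with $\alpha$ factors from $H$ and $\beta$ factors from $R$ is a functor of $R$. It is a subfunctor of a sum of $\binom{\alpha+\beta}{\beta}(2g)^\alpha$ copies of $R^{\otimes\beta}$.

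By Schur--Weyl duality it is a sum of Schur functors $S_\nu(R)$, indexed by partitions $\nu$ of $\beta$. The multiplicity of $S_\nu$ is independent of $R$. It is at most $\binom{\alpha+\beta}{\beta}(2g)^\alpha f^\nu$, where $f^\nu$ is the number of standard tableaux of shape $\nu$.

The hook content formula \cite[Chapter I.3]{Mac} states that
\[
\dim S_\nu(\bQ^m)=\prod_{(i,j)\in\nu}\frac{m+j-i}{h(i,j)},
\]
where $h(i,j)$ is the hook length. This is a polynomial in $m$ of degree $\beta\leq n/2+1$. For $\beta\geq1$ it is divisible by $m^2$ unless $\nu$ is a hook $(\beta-i,1^i)$. For that hook the linear coefficient is $(-1)^i/\beta$, and $f^\nu=\binom{\beta-1}{i}$.

Summing over hooks gives
\[
|a_n'(0)|\leq\sum_{\alpha+2\beta=n+2}\binom{\alpha+\beta}{\beta}(2g)^\alpha2^\beta.
\]
The right-hand side is the coefficient $e_{n+2}$ of $t^{n+2}$ in $(1-2gt-2t^2)^{-1}$. From $e_0=1$, $e_1=2g$ and $e_N=2ge_{N-1}+2e_{N-2}$, induction gives $e_N\leq(2g+1)^N$.
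\end{proof}

\subsection{Bernoulli numbers}

The Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_{n\geq1}(1-t^n)^{-\ell_n(j)}=(1-2gt-jt^2)^{-1}.
\]
Taking logarithms,
\begin{equation}\label{eq:pbw}
\sum_{n,d\geq1}\ell_n(j)\frac{t^{nd}}{d}=-\log(1-2gt)+\sum_{i\geq1}\frac{j^i}{i}\Big(\frac{t^2}{1-2gt}\Big)^i.
\end{equation}
It follows by induction on $n$ that $\ell_n(j)$ is a polynomial in $j$ of degree at most $n/2$. So $\sum_{j=0}^{m-1}\ell_n(j)$ is a polynomial in $m$ of degree at most $n/2+1$. Let $b_n$ be its linear coefficient.

\begin{lemma}\label{lem:bernoulli}
Let $r\geq2$ be even, and put $C=\max_{1\leq n\leq2r}|b_n|(2g+1)^{-n}$. Then
\[
C+1\geq\frac2r\Big(\frac{r}{1800g^2}\Big)^r.
\]
\end{lemma}

\begin{proof}
The linear coefficient of $\sum_{j=0}^{m-1}j^i$ is the Bernoulli number $B_i$, with the convention $B_1=-\frac12$. Summing \eqref{eq:pbw} over $j<m$ and taking linear coefficients therefore gives
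\begin{equation}\label{eq:bern}
\sum_{i\geq1}\frac{B_i}{i}\Big(\frac{t^2}{1-2gt}\Big)^i=\log(1-2gt)+\sum_{n,d\geq1}b_n\frac{t^{nd}}{d}.
\end{equation}
Let $A(t)$ be the polynomial obtained by discarding the terms of degree greater than $2r$ from this formal series. By the right-hand side of \eqref{eq:bern}, its coefficient of $t^N$ has absolute value at most $(NC+1)(2g+1)^N$.

Now substitute
\[
t(z)=z\big(\sqrt{1+g^2z^2}-gz\big).
\]
This function is holomorphic for $|z|<1/g$. It satisfies $t(z)=z+O(z^2)$ and $t^2/(1-2gt)=z^2$. By the left-hand side of \eqref{eq:bern}, the coefficient of $z^{2r}$ in $A(t(z))$ is $B_r/r$.

On the circle $|z|=1/(10g)$ we have
\[
|t(z)|\leq\frac{\sqrt{1.01}+0.1}{10g}\leq\frac1{9g},
\]
so $(2g+1)|t(z)|\leq\frac13$. Hence
\[
|A(t(z))|\leq\sum_{N\geq1}(NC+1)3^{-N}\leq C+1.
\]
Cauchy's estimate gives $|B_r|/r\leq(C+1)(10g)^{2r}$. On the other hand, Euler's formula gives
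\[
|B_r|=\frac{2\,r!\,\zeta(r)}{(2\pi)^r}\geq2\Big(\frac{r}{2\pi e}\Big)^r\geq2\Big(\frac r{18}\Big)^r.
\]
Combining the two inequalities proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Put $\varepsilon=\varepsilon_{2r}(r+1)$. Since $\varepsilon_{2r}(m)$ is non-decreasing in $m$, it is enough to bound $\varepsilon$ from below.

For $3\leq n\leq2r$ consider
\[
\delta(m)=a_n(0)+\sum_{j=0}^{m-1}\ell_n(j)-a_n(m).
\]
This is a polynomial of degree at most $r+1$. By Proposition \ref{prop:compare} and the monotonicity of \eqref{eq:eps}, we have $|\delta(m)|\leq\varepsilon$ for $m=0,\dots,r+1$. Newton's formula in terms of forward differences gives
\[
|\delta'(0)|=\Big|\sum_{i=1}^{r+1}\frac{(-1)^{i-1}}{i}\Delta^i\delta(0)\Big|\leq\sum_{i=1}^{r+1}2^i\varepsilon\leq2^{r+2}\varepsilon.
\]
As $\delta'(0)=b_n-a_n'(0)$, Lemma \ref{lem:hooks} yields
\[
|b_n|\leq(2g+1)^{n+2}+2^{r+2}\varepsilon.
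\]
This bound also holds for $b_1=2g$ and $b_2=g(2g-1)-\frac12$. Therefore $C\leq(2g+1)^2+2^{r+2}\varepsilon$.

Write $X=r/(10^4g^2)\geq1$. Then $r/(1800g^2)\geq5X$ and $(2g+1)^2\leq r$. By Lemma \ref{lem:bernoulli},
\[
2^{r+2}\varepsilon\geq\frac2r\,5^rX^r-1-r\geq2^{r+2}X^r.
\]
The last step uses $\frac2r5^r\geq2^{r+2}+1+r$, which holds for $r\geq10$. Thus $\varepsilon\geq X^r$.

Finally, $\fg_k/\fm_k$ is the rationalisation of $J_k/\Gamma_kJ_{k+1}$. So this group is infinite for some $k\leq2r$. \qed

\begin{corollary}\label{cor:kernel}
Under the hypotheses of Theorem \ref{thmA}, consider the classes in $\gr^\Gamma\cI(S_m)\otimes\bQ$ of degree at most $2r$ which are annihilated both by $c$ and by the map to $\gr^\Gamma\cI(S_0)\otimes\bQ$ that caps the holes. They form a space of dimension at least $(r/(10^4g^2))^r$.
\end{corollary}

\begin{proof}
Let $N$ be the kernel of the split surjection $\cI(S_m)\to\cI(S_0)$. Both filtrations are compatible with the splitting. So $c$ is the direct sum of the comparison map for $S_0$ and maps
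\[
c'_k:\frac{N\cap\Gamma_k}{N\cap\Gamma_{k+1}}\otimes\bQ\longrightarrow\frac{N\cap J_k}{N\cap J_{k+1}}\otimes\bQ.
\]
The comparison map for $S_0$ is surjective by Theorem \ref{thm:known}(ii). Hence the cokernels of the $c'_k$ with $k\leq2r$ have total dimension $\varepsilon_{2r}(m)$.

For $k\leq2r$, the total dimension of the sources is the torsion-free rank of the nilpotent group $N/(N\cap\Gamma_{2r+1})$. The total dimension of the targets is the torsion-free rank of its quotient $N/(N\cap J_{2r+1})$, which is finite. The first rank is at least the second. So the kernels have total dimension at least $\varepsilon_{2r}(m)$, and Theorem \ref{thmA} applies.
\end{proof}

\section{Invariant theory and the stable range}\label{sec:inv}

By Theorem \ref{thm:known}(ii) applied to $\widehat S$, we have
\[
\fm_k(V)\subset\fg_k(S_m)\subset\fh_k(V)\cap\fm_k(\widehat H).
\]
So Theorem \ref{thmB} is a consequence of the following algebraic statement.

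\begin{proposition}
If $g\geq4k+2$, then $\fh_k(V)\cap\fm_k(\widehat H)=\fm_k(V)$.
\end{proposition}

\begin{proof}
Choose a symplectic basis of $\widehat H$ consisting of a symplectic basis of $H$ and pairs $(u_j,u_j^*)$. We call each of its $g+m$ hyperbolic pairs a \emph{handle}. A \emph{word} is a tensor product of basis vectors.

Both sides of the claimed equality are algebraic representations of $\Sp(H)\times\GL(R)$. It therefore suffices to show that every highest weight vector $X$ of the left-hand side lies in $\fm_k(V)$.

Suppose that the highest weight of $X$ has $p$ non-zero entries for $\Sp(H)$ and $q$ non-zero entries for $\GL(R)$. Since $X\in V^{\otimes(k+2)}$, we have $p+q\leq k+2$. The vector $X$ involves no $u_j^*$, and it involves $u_j$ only for $j\leq q$. It is invariant under the symplectic group of the last $g-p$ handles of $H$, and in particular under permutations of those handles.

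Call the first $p$ handles of $H$ and the handles $(u_j,u_j^*)$ with $j\leq q$ \emph{fixed}. Call all other handles \emph{free}.

Let $T$ be a set of at least $3k$ free handles. Define a linear operator $\av_T$ on tensors of length at most $3k$ as follows. Given a word, rename the free handles occurring in it by an injection into $T$, and average over all such injections.

The operator $\av_T$ commutes with permutations of tensor factors. It also commutes with contraction of two factors: renaming preserves intersection numbers, and a uniformly distributed injection restricts to a uniformly distributed injection on any subset. The iterated bracket $(\Lambda^3\widehat H)^{\otimes k}\to\fh_k(\widehat H)$ is a linear combination of composites of permutations and contractions. Hence
\[
\av_T\big(\fm_k(\widehat H)\big)\subset\fm_k(E_T),
\]
where $E_T$ is the span of the fixed handles and the handles in $T$.

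Let $T'$ be the set of all $g-p$ free handles of $H$. Set aside $q$ of these, say $(a_j,b_j)$ for $1\leq j\leq q$, and let $T$ consist of the others. Then $|T|=g-p-q\geq3k$. Put $Y=\av_T(X)\in\fm_k(E_T)$. Like $X$, it involves no $u_j^*$.

Define $f:E_T\to V$ to be the identity on the handles of $H$ contained in $E_T$, and set
\[
f(u_j)=u_j+a_j,\qquad f(u_j^*)=b_j.
\]
This map preserves the forms, so $f(Y)\in\fm_k(V)$. The difference $f(Y)-Y$ is a combination of words containing some $a_j$ and none of $b_1,\dots,b_q$. Thus $Y$ is the weight zero component of $f(Y)$ for the diagonal torus of the handles that were set aside. This torus preserves $\fm_k(V)$, so $Y\in\fm_k(V)$.

Finally, $\av_{T'}(Y)=\av_{T'}(X)$, because $\av_{T'}$ takes the same value on words which differ by a renaming of free handles. On tensors whose free handles all lie in $T'$, the operator $\av_{T'}$ is the average over all permutations of $T'$. So $\av_{T'}(X)=X$. These permutations lie in $\Sp(H)$, so $X=\av_{T'}(Y)\in\fm_k(V)$.
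\end{proof}

\begin{remark}
In the range of Theorem \ref{thmB}, Proposition \ref{prop:compare} becomes an exact formula:
\[
a_n(m)=a_n(0)+\sum_{j=0}^{m-1}\ell_n(j)\qquad\text{for }n\geq3\text{ and }g\geq4n+2.
\]
Theorem \ref{thmA} comes from the fact that, for fixed $g$, this formula cannot hold for all $n$ and $m$. Its right-hand side would eventually need more hook representations than a tensor power of $H\oplus R$ contains.
\end{remark}

\end{document}
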